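\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{claim}{Claim}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\figurename}{Algorithm}

\title{The Number of Multicriteria Cuts in Graphs and Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count and enumerate optimal cuts in an $n$-vertex hypergraph whose hyperedges carry $t$ positive costs.
\begin{enumerate}
\item For constant rank and constant $t\ge 2$, we prove that there are $O(n^t\log^t n)$ multiobjective min-cuts, and hence at most that many pareto-optimal cuts and parametric min-cuts. Beideman, Chandrasekaran, and Xu \cite{BCX} proved an upper bound of $O(n^{3t-1})$ and found graphs with $\Omega(n^t)$ pareto-optimal cuts. The correct exponent is therefore $t$.
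\item With no restriction on the rank, we prove that there are $n^{O(t)}$ multiobjective min-cuts, and we list them in randomized polynomial time for constant $t$. The best previous algorithm for finding a single cut within given budgets, due to Chandrasekaran, Chekuri, and Zhu \cite{CCZ}, takes quasi-polynomial time even for $t=2$.
\end{enumerate}
The first result combines uncrossing with a Marcus--Tardos type argument. The second uses a new contraction step, which contracts the intersection of several random hyperedges.
\end{abstract}

\section{Introduction}\label{sec:intro}

When hyperedges are priced in several ways at once, the minimum cut gives way to a family of trade-offs, and one would like to know how large this family can be. Let $G=(V,E)$ be a connected hypergraph on $n\ge2$ vertices with cost functions $c_1,\dots,c_t:E\to\R_{>0}$, called \emph{criteria}. The \emph{rank} of $G$ is its maximum hyperedge size. For $U\subseteq V$, let $\delta(U)$ be the set of hyperedges that meet both $U$ and $V\setminus U$. A \emph{cut} is a set $F=\delta(U)$ with $\emptyset\ne U\subsetneq V$, and $c_i(F)$ is the total $c_i$-cost of its hyperedges. Cuts are counted as sets of hyperedges. We call a cut $F$
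\begin{itemize}
\item a \emph{parametric min-cut} if it minimizes some positive linear combination of the criteria;
\item \emph{pareto-optimal} if no cut is at most as costly in every criterion and cheaper in one;
\item a \emph{$b$-multiobjective min-cut} if it minimizes $c_t$ among the cuts with $c_i\le b_i$ for all $i<t$, and a \emph{multiobjective min-cut} if this holds for some budget vector $b$;
\item \emph{weakly pareto-optimal} if for every cut $F'$ there is an $i\in[t]$ with $c_i(F')\ge c_i(F)$.
\end{itemize}
These families are nested:
\begin{equation}\label{eq:nested}
\text{parametric}\ \subseteq\ \text{pareto-optimal}\ \subseteq\ \text{multiobjective}\ \subseteq\ \text{weakly pareto-optimal}.
\end{equation}
The first two inclusions are in \cite{BCX}. The third holds because a cut that is cheaper than $F$ in every criterion obeys every budget that $F$ obeys. We study the two questions with which \cite{BCX} ends.
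\begin{enumerate}
\item In graphs and constant-rank hypergraphs, where between $n^t$ and $n^{3t-1}$ is the maximum number of multiobjective min-cuts?
\item In hypergraphs of arbitrary rank, can a $b$-multiobjective min-cut be found in polynomial time?
\end{enumerate}

\paragraph{Previous work.}
Armon and Zwick \cite{AZ} solved the budgeted problem in graphs for constant $t$, by noting that an optimum is an approximate min-cut for a weighted sum of the criteria. Aissi, Mahjoub, McCormick, and Queyranne \cite{AMMQ} bounded the number of pareto-optimal cuts by $\tilde O(n^5)$ for $t=2$, and Karger \cite{Kar16} bounded the number of parametric min-cuts by $O(n^{t+1})$. Aissi, Mahjoub, and Ravi \cite{AMR} adapted random contraction \cite{Kar93} to budgets and obtained $O(n^{2t})$ optimal cuts for each fixed $b$. Beideman, Chandrasekaran, and Xu \cite{BCX} treated all budgets at once and proved the bound $O(r2^{rt}n^{3t-1})$ in rank $r$; they report an independent proof by Zenklusen. They also constructed graphs with positive costs and at least $((n-2)/t)^t$ pareto-optimal cuts. We know of no later improvement of either exponent. Recently, Cong, Xu, and Zhao \cite{CXZ} gave deterministic enumeration algorithms for a class of matroids, and Cong and Xu \cite{CX} found the sharp exponent for the number of cuts strictly below a single cost threshold.

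Less is known in arbitrary rank, where there can be exponentially many approximate min-cuts. Polynomial bounds for the first three families in \eqref{eq:nested} are listed as open in \cite{BCX}. Chandrasekaran, Chekuri, and Zhu \cite{CCZ} find a cut within given budgets in expected time $|E|^{O(t\log n)}$ and give an approximation scheme. They leave polynomial time open, even for $t=2$.

\subsection{Our Contributions}

Our first result answers Question 1 up to logarithmic factors.

\begin{theorem}\label{thm:constant}
Fix integers $r,t\ge2$. A hypergraph of rank at most $r$ with $n$ vertices and $t$ positive cost functions has $O(n^t\log^t n)$ weakly pareto-optimal cuts.
\end{theorem}

The bound applies to every family in \eqref{eq:nested}. By the construction in \cite{BCX}, the exponent $t$ is optimal for pareto-optimal cuts and for multiobjective min-cuts, already in graphs. The theorem also improves the bound of \cite{Kar16} for parametric min-cuts and the bound of \cite{AMR} for a fixed budget vector. The case $t=1$ must be excluded, since a cycle has $\binom n2$ min-cuts. We have not been able to remove the factor $\log^t n$. The hidden constant comes from Ramsey-type arguments and is far larger than the one in \cite{BCX}.

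Our second result removes the hypothesis on the rank.

\begin{theorem}\label{thm:arbitrary}
A hypergraph with $n$ vertices and $t$ positive cost functions has $n^{O(t)}$ weakly pareto-optimal cuts, where the constant in the exponent is absolute. For rational costs, a randomized algorithm lists them with high probability in time $n^{O(t)}$ times a polynomial in the input size. The same holds for multiobjective min-cuts and for pareto-optimal cuts.
\end{theorem}

Some positivity assumption is needed for counting: if $c_t\equiv0$, then every cut is a multiobjective min-cut. In Appendix \ref{app:zero} we show that our bounds hold for multiobjective min-cuts whenever $c_t$ is positive, and for pareto-optimal cuts whenever each hyperedge has some positive cost. For optimization no such assumption is needed, and we obtain an answer to Question 2 and to the question of \cite{CCZ}.

\begin{corollary}\label{cor:opt}
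For constant $t$ and nonnegative integer costs, the following can be done in randomized polynomial time in hypergraphs of arbitrary rank: finding a $b$-multiobjective min-cut, finding a cut within $t$ given budgets (in both cases, if one exists), and finding a cut $F$ that minimizes $\max_i c_i(F)$.
\end{corollary}

Table \ref{tab:results} compares these results with earlier ones.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|c|c|}
\hline
\textbf{Problem} & \textbf{Rank} & \textbf{Earlier} & \textbf{This work}\\ \hline
\# pareto-optimal or multiobjective & constant & $O(n^{3t-1})$, $\Omega(n^t)$ \cite{BCX} & $O(n^t\log^t n)$\\
\# parametric & constant & $O(n^{t+1})$ \cite{Kar16} & $O(n^t\log^t n)$\\ \hline
\# of any of these & arbitrary & open & $n^{O(t)}$\\
Finding a cut within budgets & arbitrary & quasi-polynomial \cite{CCZ} & polynomial\\ \hline
\end{tabular}
\caption{Results for a constant number $t\ge2$ of criteria. Both algorithms are randomized.}
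\label{tab:results}
\end{table}

\subsection{Technical Overview}

Theorem \ref{thm:constant} rests on the following obstruction. Let $A$ and $B$ be weakly pareto-optimal cuts whose costs agree within a factor of two. Suppose that the vertices on which they disagree can be split into sets $W_1,\dots,W_{t+1}$ with
\[
\sum_{l} c_i(\delta(W_l))\le c_i(A)+c_i(B)\qquad\text{for all }i\in[t].
\]
Each $\delta(W_l)$ must cost at least as much as $A$ in some criterion, and at least as much as $B$ in some criterion. These are $2t+2$ requirements, and the inequality lets each criterion meet only two of them. The inequality has to hold exactly; an error of even a small constant would ruin the argument.

To find such a pair, we use tree packing, as Karger \cite{Kar00} does, to order the vertices so that a typical cut changes sides at $O(1)$ positions. Cuts thus become points in a space of bounded dimension. The method of Marcus and Tardos \cite{MT} shows that a set of many more than $n^t$ points contains a large $(t+1)$-dimensional grid. We take $A$ and $B$ to be nearby points of the grid and let $W_l$ be the vertices that move in direction $l$. The inequality can fail only because of hyperedges that join different sets $W_l$. Such a hyperedge lies in many other cuts of the grid, and this lets us pay for it exactly. The exception arises from \emph{stray} vertices, which change sides at only one point along a line of the grid. We control them by first dividing the cuts into classes, and this is the only step that loses logarithms.

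For Theorem \ref{thm:arbitrary}, we fix a cut $F$ and shrink the hypergraph by a constant factor while preserving $F$ with probability $2^{-O(t)}$. As in \cite{AMR,BCX,CCZ}, we work with a set $S$ of vertices whose degrees in one criterion are at least the cost of $F$. The difficulty, pointed out in \cite{CCZ}, comes from hyperedges that contain nearly all of $S$: almost all of them may belong to $F$, so it is unsafe to contract a random one. We instead draw such hyperedges until their intersection with $S$ is about to become small, and contract that intersection. This is safe if \emph{any one} of them lies outside $F$, and we need not know which.

\paragraph{Organization.}
Section \ref{sec:constant} proves Theorem \ref{thm:constant}, and Section \ref{sec:arbitrary} proves Theorem \ref{thm:arbitrary}. They can be read independently. The appendix contains the proof of the grid lemma and the treatment of zero costs. Hyperedges of size one are always discarded, and $\delta(v)$ means $\delta(\{v\})$.

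\section{Multicriteria Cuts in Constant-Rank Hypergraphs}\label{sec:constant}

In this section $G$ has rank at most $r$, we have $t\ge2$, and hidden constants depend only on $r$ and $t$. Most of the work concerns cuts at one cost scale.

\begin{theorem}\label{thm:scale}
Let $\mathcal F$ be the family of weakly pareto-optimal cuts $F$ with $1\le c_i(F)<2$ for all $i\in[t]$, and let $E^*$ be the union of these cuts. Then $|\mathcal F|=O(\log^t n)\prod_{i=1}^t c_i(E^*)$.
\end{theorem}

We prove this in Sections \ref{sec:parts}--\ref{sec:count} and then sum over the scales. Assume that $\mathcal F\neq\emptyset$, and put
\[
c:=c_1+\dots+c_t,\qquad \eps:=\frac1{16r^2t},\qquad K:=8r^2t(2t+1).
\]
Comparison with any member of $\mathcal F$ shows that every cut has $c$-cost at least $1$, while members of $\mathcal F$ have $c$-cost below $2t$. This is the scalarization of \cite{AZ}. For each $F\in\mathcal F$ we fix one bipartition of $V$ that induces it, and call its two sets the \emph{sides} of $F$.

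\subsection{Parts of a Cut and a Vertex Ordering}\label{sec:parts}

\begin{definition}
A nonempty set $Q\subsetneq V$ is \emph{solid} if $c(\delta(Q))\le2t+1$ and, for every partition of $Q$ into two nonempty sets, the hyperedges inside $Q$ that meet both sets have total $c$-cost at least $\eps$. We say that $Q$ \emph{owns} criterion $i$ for a cut $F$ if $c_i(F\setminus\delta(Q))\le1/(16r)$.
\end{definition}

We obtain solid sets by splitting along cheap cuts, a device also used in \cite{CX}.

\begin{lemma}\label{lem:parts}
For every $F\in\mathcal F$, there is a partition of $V$ into at most $rt$ solid sets, each of which lies in one side of $F$ and owns some criterion for $F$.
\end{lemma}

\begin{proof}
Start with the two sides. As long as there are at most $rt$ sets and one of them has a partition violating the $\eps$-condition, split that set accordingly. At the end, let $T$ be the set of hyperedges outside $F$ that meet two of the sets. Then $c(T)\le rt\eps=1/(16r)$.

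Each final set $Q$ has $\delta(Q)\subseteq F\cup T$, so $c(\delta(Q))\le2t+1$. Since $F$ is weakly pareto-optimal, $c_i(\delta(Q))\ge c_i(F)$ for some $i$. For this $i$,
\[
c_i(F\setminus\delta(Q))\le c_i(\delta(Q)\setminus F)\le c_i(T)\le 1/(16r),
\]
so $Q$ owns $i$. If $r+1$ sets owned the same criterion $i$, then every hyperedge of $F$ would miss one of them, giving $c_i(F)\le(r+1)/(16r)<1$. Hence there are at most $rt$ sets, and the process stopped because no split was available.
\end{proof}

We fix such a partition for each $F$ and call its sets the \emph{parts} of $F$. Given a numbering $V=[n]$, a \emph{position} is a number $v+\frac12$ with $v\in[n-1]$. It is a \emph{crossing} of a set $Y$ if $Y$ contains exactly one of $v$ and $v+1$.

\begin{lemma}\label{lem:order}
The vertices can be numbered so that, for at least half of the cuts in $\mathcal F$, the parts of the cut have at most $K$ crossings in total.
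\end{lemma}

\begin{proof}
Replace each hyperedge $e$ by a path on its vertices whose edges have weight $c(e)$. In the resulting graph, the edges leaving a set $U$ have weight between $c(\delta(U))$ and $r\,c(\delta(U))$, so the minimum cut is at least $1$. By the tree-packing theorem \cite{NW,Tut}, there is a random spanning tree that contains each edge with probability at most twice its weight. Number the vertices in depth-first order of this tree. The traversal uses each tree edge twice, so the number of crossings of $U$ is at most twice the number of tree edges leaving $U$. The expected total for the parts of a cut is therefore at most $rt\cdot4r(2t+1)=K/2$. Markov's inequality and averaging complete the proof.
\end{proof}

Fix this numbering and delete the other cuts from $\mathcal F$. Let $X(F)$ be the side of $F$ that avoids vertex $1$. It has at most $K$ crossings, and it consists of the vertices that have an odd number of these crossings to their left.

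\subsection{Stray Vertices and Classes of Cuts}\label{sec:classes}

Consider sets $Y_1,\dots,Y_s\subseteq V$ that agree on vertex $1$ and have the same number $d\le K$ of crossings. Let $x_1(b)<\dots<x_d(b)$ be the crossings of $Y_b$. The sequence is \emph{homogeneous} if, for all $k,k'\in[d]$, the statement $x_k(b)<x_{k'}(b')$ holds either for all $b<b'$ or for no $b<b'$. By Ramsey's theorem, every sufficiently long sequence of sets with at most $K$ crossings each has a homogeneous subsequence of any prescribed length.

\begin{lemma}\label{lem:homog}
In a homogeneous sequence, every vertex $u$ has an index $\alpha(u)$ with the following property: if $u$ lies between $x_k(b)$ and $x_k(b+1)$ for some $k$, then $\alpha(u)\in\{b,b+1\}$.
\end{lemma}

\begin{proof}
Otherwise $u$ lies between $x_k(b)$ and $x_k(b+1)$, and also between $x_{k'}(b')$ and $x_{k'}(b'+1)$, where $b+1<b'$. Choosing one index from $\{b,b+1\}$ and one from $\{b',b'+1\}$, we can arrange $x_k<u<x_{k'}$, and we can also arrange $x_k>u>x_{k'}$. This contradicts homogeneity.
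\end{proof}

\begin{definition}
A sequence of sets $Y_1,\dots,Y_s$ is \emph{tame} if every vertex has an index $\alpha$ such that its membership in $Y_b$ is constant for $b<\alpha$ and constant for $b>\alpha$. A vertex is \emph{stray at $b$} if its membership in $Y_b$ differs from its membership in every other set of the sequence.
\end{definition}

Homogeneous sequences are tame by Lemma \ref{lem:homog}. If $s\ge3$, then each vertex is stray at no more than one index.

\begin{lemma}\label{lem:stray}
Let $Y_1,\dots,Y_s$ be tame, with $c(\delta(Y_b))\le2t+1$ for all $b$. The following holds for all but $O(1)$ indices $b$. If a solid set $Q$ lies in $Y_b$ or in $V\setminus Y_b$, and some vertex of $Q$ is stray at $b$, then every vertex of $Q$ is stray at $b$.
\end{lemma}

\begin{proof}
Suppose that the statement fails for $Q$ at an index $1<b<s$. Then hyperedges of total $c$-cost at least $\eps$ lie inside $Q$ and contain both a vertex $u$ that is stray at $b$ and a vertex $v$ that is not. By tameness, $v$ has the same membership in $Y_b$ as in one of $Y_1$ and $Y_s$, whereas $u$ has the opposite membership in both. So all these hyperedges lie in $\delta(Y_1)\cup\delta(Y_s)$. A hyperedge contains stray vertices for at most $r$ indices, so there are at most $r(4t+2)/\eps$ such indices $b$.
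\end{proof}

\begin{lemma}\label{lem:cover}
Any family of parts of cuts in $\mathcal F$ with a common vertex has a subfamily of size $O(1)$ with the same union.
\end{lemma}

\begin{proof}
In a minimal subfamily with the same union, every set has a vertex that lies in no other set. If this subfamily were large, it would contain a long homogeneous sequence. Every set of that sequence is solid, its private vertex is stray at its index, and the common vertex is not. This contradicts Lemma \ref{lem:stray}.
\end{proof}

We now divide $\mathcal F$ into classes in which few parts can be entirely stray.

\begin{lemma}\label{lem:classes}
The family $\mathcal F$ can be partitioned into classes, and sets $Z_1,\dots,Z_t\subseteq E^*$ can be assigned to each class, so that:
\begin{enumerate}
\item[(a)] the sets $X(F)$ in one class have the same number of crossings;
\item[(b)] $c_i(F\setminus Z_i)\le1/8$ for every $F$ in the class and every $i\in[t]$;
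\item[(c)] any collection of pairwise disjoint parts of cuts in one class has size $O(1)$;
\item[(d)] the sum of $\prod_i c_i(Z_i)$ over all classes is $O(\log^t n)\prod_i c_i(E^*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be a part, and let $L$ be the power of two with $L\le|Q|<2L$. Since $Q$ is a union of at most $K$ intervals, it contains a multiple $z$ of $\lceil L/K\rceil$. Choose one, and call $(L,z)$ the \emph{pin} of $Q$. Let $U(L,z)$ be the union of all parts with this pin. By Lemma \ref{lem:cover},
\begin{equation}\label{eq:cover}
|U(L,z)|=O(L)\qquad\text{and}\qquad c(\delta(U(L,z)))=O(1).
\end{equation}
Moreover, each vertex $v$ lies in $O(\log n)$ of the sets $U(L,z)$. To see this, fix $L$. By Lemma \ref{lem:cover}, the parts of size in $[L,2L)$ that contain $v$ are covered by $O(1)$ intervals of length less than $2L$. These intervals contain $O(1)$ multiples of $\lceil L/K\rceil$, and if $v\in U(L,z)$, then $z$ is one of them.

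The \emph{$i$th label} of $F$ is the pin of a smallest part of $F$ that owns $i$; it is blank if no part owns $i$. Put two cuts in the same class if they have the same $t$ labels and the same number of crossings. If the $i$th label is $(L,z)$, let $Z_i$ consist of the hyperedges of $E^*$ that meet $U(L,z)$. If it is blank, let $Z_i=E^*$. Then (a) and (b) hold. Each hyperedge belongs to $Z_i$ for $O(\log n)$ values of the $i$th label, which gives (d).

For (c), it suffices to consider parts that own a fixed criterion $i$. Let $(L,z)$ be the $i$th label of the class and let $U=U(L,z)$. Let $Q'$ be a part of a cut $F$ in the class that owns $i$. Then $|Q'|\ge L$. We claim that either $Q'\subseteq U$, or the hyperedges of $\delta(U)$ that meet $Q'$ have $c$-cost at least $\eps$. If $Q'$ meets both $U$ and its complement, this holds because $Q'$ is solid. If $Q'$ is disjoint from $U$, let $Q\subseteq U$ be the part of $F$ that gave the label. Both parts own $i$, so the hyperedges meeting both have $c_i$-cost at least $1-1/(8r)\ge\eps$, and these lie in $\delta(U)$. This proves the claim. A pairwise disjoint collection of such parts therefore has at most $|U|/L+r\,c(\delta(U))/\eps$ members, which is $O(1)$ by \eqref{eq:cover}.
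\end{proof}

\subsection{Uncrossing Two Cuts in a Grid}\label{sec:grid}

Fix a class whose cuts have $d$ crossings. We identify each cut $F$ in it with the vector $x_1<\dots<x_d$ of crossings of $X(F)$.

\begin{definition}
A \emph{$(p,s)$-grid} in a set $\mathcal X\subseteq\R^d$ is a map $x:[s]^p\to\mathcal X$ for which there are distinct coordinates $k_1,\dots,k_p\in[d]$ such that $a_j<a'_j$ implies $x_{k_j}(a)<x_{k_j}(a')$, for all $j\in[p]$ and $a,a'\in[s]^p$.
\end{definition}

The next lemma is a variant of the bounds of Marcus and Tardos \cite{MT} and Klazar and Marcus \cite{KM}. We prove it by their method in Appendix \ref{app:grid}.

\begin{lemma}\label{lem:MT}
For all $d\ge1$, $s\ge2$, and $p\ge0$, there is a constant $C$ such that, for every $N$, every subset of $[N]^d$ with no $(p+1,s)$-grid has at most $CN^p$ points.
\end{lemma}

We also use a theorem of Fishburn and Graham \cite{FG}; see also \cite{BST}. It states that for all $p$ and $s$, if $N$ is large enough, then every injective map $[N]^p\to\R$ is lexicographically increasing on some product of $p$ sets of size $s$, after the $p$ directions are suitably permuted and reversed.

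\begin{lemma}\label{lem:uncross}
There is a constant $s=s(r,t)$ such that the following holds for $1\le p\le t+1$. Every $(p,s)$-grid in a class contains cuts $A$ and $B$ for which $X(A)\triangle X(B)$ has a partition into nonempty sets $W_1,\dots,W_p$ with
\begin{equation}\label{eq:rungs}
c_i(R)\le\frac{c_i(A\cap B)}{8r}\qquad\text{for all }i\in[t],
\end{equation}
where $R$ is the set of hyperedges that meet at least two of $W_1,\dots,W_p$.
\end{lemma}

\begin{proof}
Write $F(a)$ for the cut at the grid point $a$, write $X(a)=X(F(a))$, and let $\one=(1,\dots,1)$. Let $M$ be a large constant; the hidden constants below do not depend on $M$. If $s$ is large enough, we can pass to a subgrid, re-indexed as $[m]^p$ with $m=10M+10$, that has two properties.
\begin{enumerate}
\item[(i)] Every coordinate $k\in[d]$ has a \emph{direction} $j(k)\in[p]$ such that either $x_k(a)\le x_k(a')$ whenever $a_{j(k)}<a'_{j(k)}$, or $x_k(a)\ge x_k(a')$ whenever $a_{j(k)}<a'_{j(k)}$. Also $j(k_j)=j$.
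\item[(ii)] The diagonal sequence $X(\one),X(2\cdot\one),\dots,X(m\cdot\one)$ is homogeneous.
\end{enumerate}
For (i), apply the Fishburn--Graham theorem in turn to each coordinate other than $k_1,\dots,k_p$, breaking ties arbitrarily, and let $j(k)$ be the leading direction. For (ii), apply Ramsey's theorem to the diagonal of the resulting grid and keep the selected indices in every direction. Let $\alpha(u)$ be the index that Lemma \ref{lem:homog} gives for the diagonal.

\medskip\noindent\textbf{How a vertex moves.}
Call a coordinate $k$ \emph{active} at a vertex $u$ if $x_k(a)$ takes values on both sides of $u$ as $a$ ranges over the \emph{inner cube} $\{5,\dots,m-5\}^p$. Suppose that $k$ is active at $u$, and write $\alpha=\alpha(u)$. By (i), $u$ lies between $x_k(4\cdot\one)$ and $x_k((m-4)\one)$, so $4\le\alpha\le m-4$. Along the diagonal $x_k$ is monotone, so by Lemma \ref{lem:homog} it passes $u$ between the indices $\alpha-1$ and $\alpha+1$. By (i) again, $x_k(a)$ is on one side of $u$ for all $a$ with $a_{j(k)}\le\alpha-2$, and on the other side for all $a$ with $a_{j(k)}\ge\alpha+2$.

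All coordinates active at $u$ have the same direction. Indeed, if $k<k'$ were active with different directions, we could choose $a_{j(k)},a_{j(k')}\in\{1,m\}$ independently to get $x_k(a)>u>x_{k'}(a)$, which is impossible. Denote the common direction by $j(u)$. On the inner cube, the membership of $u$ in $X(a)$ then takes one value when $a_{j(u)}\le\alpha(u)-2$ and one value when $a_{j(u)}\ge\alpha(u)+2$. We call these the \emph{low} and \emph{high} values of $u$; they may be equal. A vertex with no active coordinate has constant membership on the inner cube.

\medskip\noindent\textbf{Candidate pairs.}
Let $\Gamma=\{10,20,\dots,10M\}^p$. For $a\in\Gamma$, we consider the pair of cuts $F(a)$ and $F(a+\one)$. Let $W_j(a)$ be the set of vertices that lie between $x_k(a)$ and $x_k(a+\one)$ for an odd number of coordinates $k$ of direction $j$. Since only one direction is active at each vertex, the sets $W_1(a),\dots,W_p(a)$ partition $X(a)\triangle X(a+\one)$. Furthermore,
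\begin{equation}\label{eq:window}
u\in W_j(a)\quad\Longrightarrow\quad j(u)=j\ \text{ and }\ |a_j-\alpha(u)|\le2 .
\end{equation}
Each $W_j(a)$ is nonempty. Indeed, the sets $\{x_k(a):j(k)=j\}$ and $\{x_k(a+\one):j(k)=j\}$ differ, because their increasing enumerations differ at $k_j$. A position in just one of these two sets is a crossing of $W_j(a)$. Let $R(a)$ be the set of hyperedges meeting at least two of the sets $W_j(a)$.

For $\sigma\in\{-1,1\}^p$, a \emph{$\sigma$-line} is a set $\Gamma\cap\{a+10\lambda\sigma:\lambda\in\mathbb Z\}$ with $a\in\Gamma$, ordered by $\lambda$. The $\sigma$-lines partition $\Gamma$. There are at most $pM^{p-1}$ of them, since each begins on one of $p$ faces of $\Gamma$. By \eqref{eq:window}, a vertex lies in $\bigcup_jW_j(a)$ for at most one point $a$ of a line. Hence
\begin{equation}\label{eq:mult}
\text{each hyperedge lies in $R(a)$ for at most $r$ points $a$ of a line.}
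\end{equation}
Call $a\in\Gamma$ \emph{clean} if every vertex of $\bigcup_jW_j(a)$ has different low and high values.

\begin{claim}\label{claim:clean}
All but $O(M^{p-1})$ points of $\Gamma$ are clean.
\end{claim}
\begin{proof}
It suffices to show that a $\one$-line with at least three points has $O(1)$ points that are not clean. Along this line, the sequences $X(a)$ and $X(a+\one)$ are both tame, because consecutive points differ by $10$ in every direction. Suppose that $u\in W_j(a)$ has equal low and high values. By \eqref{eq:window}, $u$ takes this value in both sequences at every other point of the line. At $a$ it takes the opposite value in one of the two sequences, and so it is stray at $a$ in that sequence. Consider the part containing $u$ of the corresponding cut. By Lemma \ref{lem:stray}, this whole part is stray at $a$, except for $O(1)$ points $a$. Parts that are stray at different points of one sequence are disjoint, so by Lemma \ref{lem:classes}(c) there are $O(1)$ of them.
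\end{proof}

Let $R_\sigma(a)$ be the set of hyperedges in $R(a)$ that belong to $F(a')\cap F(a'+\one)$ for every other point $a'$ on the $\sigma$-line through $a$.

\begin{claim}\label{claim:sigma}
If $a$ is clean, then $R(a)=\bigcup_\sigma R_\sigma(a)$.
\end{claim}
\begin{proof}
Let $e\in R(a)$ contain $u\in W_j(a)$ and $v\in W_{j'}(a)$, where $j\ne j'$. At the points $a'$ after $a$ on the $\sigma$-line, $u$ takes its high value if $\sigma_j=1$ and its low value otherwise, in both $X(a')$ and $X(a'+\one)$. The same holds for $v$ and $\sigma_{j'}$. As $a$ is clean, we can choose $\sigma$ so that $u$ and $v$ are separated at these points. At the points before $a$ both memberships are reversed, so $u$ and $v$ are separated there as well. Thus $e\in R_\sigma(a)$.
\end{proof}

\noindent\textbf{Choosing the pair.}
Let $h=8r^22^p$. For every $i\in[t]$, every $\sigma$, and every $\sigma$-line, mark the $h$ points $a$ of the line with the largest values of $c_i(R_\sigma(a))$, or all its points if there are fewer. This marks $O(M^{p-1})$ of the $M^p$ points of $\Gamma$. By Claim \ref{claim:clean}, for large $M$ there is a clean unmarked point $a$. Take $A=F(a)$, $B=F(a+\one)$, and $W_j=W_j(a)$.

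Fix $i$ and $\sigma$. The $\sigma$-line through $a$ has $h$ other points $a'$ with $c_i(R_\sigma(a'))\ge c_i(R_\sigma(a))$, and each set $R_\sigma(a')$ is contained in $A\cap B$. By \eqref{eq:mult}, $c_i(A\cap B)\ge(h/r)\,c_i(R_\sigma(a))$. Summing over the $2^p$ choices of $\sigma$ and using Claim \ref{claim:sigma} gives \eqref{eq:rungs}.
\end{proof}

\subsection{Counting the Cuts}\label{sec:count}

Let $s$ be the constant of Lemma \ref{lem:uncross}. We first bound the dimension of a grid by the number of criteria that matter on it.

\begin{lemma}\label{lem:nogrid}
Let $0\le j\le t$, and let $\mathcal B$ be a subfamily of a class. Suppose that for all $A,B\in\mathcal B$ and all $i>j$, the hyperedges of $Z_i$ that meet $X(A)\triangle X(B)$ have $c_i$-cost at most $1/8$. Then $\mathcal B$ has no $(j+1,s)$-grid.
\end{lemma}

\begin{proof}
Suppose otherwise, and take $A,B,W_1,\dots,W_{j+1},R$ from Lemma \ref{lem:uncross}. Each $W_l$ is nonempty and avoids vertex $1$, so $\delta(W_l)$ is a cut. A hyperedge in $\delta(W_l)\setminus R$ meets no other set $W_{l'}$. It has one vertex in $X(A)\triangle X(B)$ and one outside, so it lies in $A\cup B$. With \eqref{eq:rungs}, this gives for every $i$
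\begin{equation}\label{eq:sum}
\sum_{l=1}^{j+1}c_i(\delta(W_l))\le c_i(A\cup B)+r\,c_i(R)\le c_i(A)+c_i(B)-\tfrac78\,c_i(A\cap B).
\end{equation}
For $i>j$, the hypothesis, Lemma \ref{lem:classes}(b), and \eqref{eq:rungs} give
\begin{equation}\label{eq:light}
c_i(\delta(W_l))\le\tfrac18+c_i(A\setminus Z_i)+c_i(B\setminus Z_i)+c_i(R)\le\tfrac12 .
\end{equation}

To each of the $2j+2$ pairs $(l,F)$ with $l\in[j+1]$ and $F\in\{A,B\}$, assign a criterion $i$ with $c_i(\delta(W_l))\ge c_i(F)$. One exists by weak pareto-optimality, and $i\le j$ by \eqref{eq:light}. For $j=0$ this is already a contradiction. For $j\ge1$, some criterion $i$ is assigned to three pairs.

If all three involve the same cut, say $A$, then the left side of \eqref{eq:sum} is at least $3c_i(A)\ge c_i(A)+2>c_i(A)+c_i(B)$, a contradiction. Otherwise, the three include $(l,A)$ and $(l',B)$ with $l\ne l'$. These two terms alone contribute at least $c_i(A)+c_i(B)$. Costs are positive and $G$ is connected, so \eqref{eq:sum} forces $A\cap B=\emptyset$ and $j+1=2$. A hyperedge in exactly one of $A$ and $B$ has vertices both inside and outside $W_1\cup W_2$. Hence $A\cup B\subseteq\delta(W_1)\cup\delta(W_2)$. Since $t>1=j$, inequality \eqref{eq:light} now gives $2\le c_t(A)+c_t(B)\le1$, a contradiction.
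\end{proof}

\begin{lemma}\label{lem:classsize}
Each class has $O(\prod_i c_i(Z_i))$ cuts.
\end{lemma}

\begin{proof}
Let $m_i=\max\{1,c_i(Z_i)\}$. By Lemma \ref{lem:classes}(b), $m_i=O(c_i(Z_i))$. Renumber the criteria so that $m_1\ge\dots\ge m_t$, and put $m_{t+1}=1$.

Give each vertex $v$ the weight $c_i(Z_i\cap\delta(v))$; the total weight is at most $rm_i$. Scan the vertices from left to right, and select a vertex whenever the weight accumulated since the last selection reaches $1/(8K)$. The selected set $P_i$ has size $O(m_i)$, and every interval that avoids $P_i$ has weight less than $1/(8K)$.

Define nested sets $V=D_0\supseteq D_1\supseteq\dots\supseteq D_{t+1}=\emptyset$ as follows. Let $D_1=P_1\cup\dots\cup P_t$. For $1\le j<t$, let $D_{j+1}$ consist of $P_{j+1}\cup\dots\cup P_t$ and every $\lceil m_j/m_{j+1}\rceil$th element of $D_j$. By induction, $|D_j|=O(m_j)$ for $j\in[t]$. Two positions are in the same \emph{$j$-cell} if no vertex of $D_j$ lies between them, and a \emph{$j$-box} is a product of $d$ such cells. A $0$-box is a single point, and there is just one $(t+1)$-box. For $j\in[t]$, every $(j+1)$-cell consists of $O(m_j/m_{j+1})$ consecutive $j$-cells.

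Let $0\le j\le t$. If $A$ and $B$ lie in one $(j+1)$-box, then $X(A)\triangle X(B)$ is covered by $d\le K$ intervals, each of which avoids $P_i$ for all $i>j$. By Lemma \ref{lem:nogrid}, the cuts in this box contain no $(j+1,s)$-grid. Neither do the occupied $j$-boxes inside it, viewed as points, since a grid of boxes yields a grid of cuts. By Lemma \ref{lem:MT}, a $(j+1)$-box contains $O((m_j/m_{j+1})^j)$ occupied $j$-boxes for $j\ge1$, and a $1$-box contains $O(1)$ cuts. The size of the class is therefore
\[
O\Big(\prod_{j=1}^t(m_j/m_{j+1})^j\Big)=O(m_1m_2\cdots m_t).\qedhere
\]
\end{proof}

Theorem \ref{thm:scale} follows from Lemmas \ref{lem:order}, \ref{lem:classes}(d), and \ref{lem:classsize}. It remains to sum over the scales.

\begin{proof}[Proof of Theorem \ref{thm:constant}]
Let $\kappa_i(e)$ be the least $c_i$-cost of a cut containing $e$. An argument of Bencz\'ur and Karger \cite{BK} gives
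\begin{equation}\label{eq:kappa}
\sum_{e\in E}c_i(e)/\kappa_i(e)\le n-1 .
\end{equation}
Indeed, the hyperedges of a cheapest nonempty cut contribute exactly $1$. Deleting them increases the number of components and does not increase any remaining $\kappa_i(e)$, and this step can be repeated at most $n-1$ times.

Every cut $F$ has a unique vector $\beta$ of integer powers of two with $\beta_i\le c_i(F)<2\beta_i$ for all $i$. Every $e\in F$ then has $\kappa_i(e)<2\beta_i$. Apply Theorem \ref{thm:scale} to the costs $c_i/\beta_i$, for each $\beta$. The number of weakly pareto-optimal cuts is at most $O(\log^t n)$ times
\[
\sum_\beta\prod_{i=1}^t\ \sum_{e:\,\kappa_i(e)<2\beta_i}\frac{c_i(e)}{\beta_i}
=\prod_{i=1}^t\sum_{e\in E}c_i(e)\sum_{\beta_i>\kappa_i(e)/2}\frac1{\beta_i}
\le\prod_{i=1}^t\sum_{e\in E}\frac{4c_i(e)}{\kappa_i(e)}\le(4n)^t,
\]
where the last step is \eqref{eq:kappa}.
\end{proof}

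\section{Multicriteria Cuts in Arbitrary-Rank Hypergraphs}\label{sec:arbitrary}

In this section we prove Theorem \ref{thm:arbitrary}, and all hidden constants are absolute. To \emph{contract} a collection of vertex sets is to identify the vertices within each set and discard the hyperedges that become singletons. Every cut of the contracted hypergraph is a cut of the original one. A cut $\delta(X)$ survives if each contracted set lies in $X$ or in its complement.

\subsection{Contracting Under One Criterion}

Let $H$ be a hypergraph with one positive cost function $c$, and let $S$ be a set of vertices. Call a hyperedge $e$ \emph{small} if $|e\cap S|\le|S|/2$, and \emph{large} otherwise. Treating small and large hyperedges separately goes back to Ghaffari, Karger, and Panigrahi \cite{GKP}. Algorithm \ref{alg:step} has one procedure for each kind.

\begin{figure}[ht]
\centering\small
\fbox{\begin{minipage}{0.92\textwidth}
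\textsc{Small}$(H,c,S)$:
\begin{enumerate}
\item For $v\in S$, let $d_v$ be the cost of the small hyperedges containing $v$. Let $\theta$ be the $\lceil|S|/8\rceil$th largest of these values.
\item Select each small hyperedge $e$ independently with probability $c(e)/(c(e)+\theta)$. Return the selected hyperedges.
\end{enumerate}
\textsc{Large}$(H,c,S)$:
\begin{enumerate}
\item Order the large hyperedges as $e_1,e_2,\dots$ by drawing without replacement, with probabilities proportional to cost. If there are none, return nothing.
\item Return the single set $S\cap e_1\cap\dots\cap e_j$, for the largest $j$ such that it has more than $|S|/4$ vertices.
\end{enumerate}
\end{minipage}}
\caption{Two ways to choose sets for contraction.}
\label{alg:step}
\end{figure}

\begin{lemma}\label{lem:step}
Let $F=\delta(X)$ be a cut of $H$. Suppose that $|S|\ge4$, and that every $v\in S$ satisfies $c(\delta(v))\ge c(F)$ and $\delta(v)\ne F$. Then for one of the two procedures, the following holds with probability at least $10^{-3}$: every returned set has at least two vertices and lies in $X$ or in its complement, and the returned sets cover at least $|S|/144$ vertices of $S$.
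\end{lemma}

\begin{proof}
Let $C$ be the cost of the small hyperedges in $F$, and let $u_v$ be the cost of the small hyperedges outside $F$ that contain $v$. Then $u_v\le d_v\le u_v+C$. Put $S_0=\{v\in S:u_v>C/4\}$.

\medskip\noindent\textbf{Case 1:} $|S_0|\ge|S|/8$. We use \textsc{Small}. Here $\theta>C/4$. There is a set of at least $|S|/8$ vertices of $S$ with $u_v\ge\theta/8$: if $\theta\ge2C$, take the vertices with $d_v\ge\theta$, and otherwise take $S_0$.

The probability that no member of a set $J$ of small hyperedges is selected is $\prod_{e\in J}(1+c(e)/\theta)^{-1}$, which lies between $\exp(-c(J)/\theta)$ and $(1+c(J)/\theta)^{-1}$. So no hyperedge of $F$ is selected with probability at least $\exp(-4)$. Independently of this event, each vertex with $u_v\ge\theta/8$ is covered by a selected hyperedge outside $F$ with probability at least $1/9$. The covered fraction of these vertices has mean at least $1/9$, so it is at least $1/18$ with probability at least $1/18$. Both events occur with probability at least $\exp(-4)/18>10^{-3}$.

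\medskip\noindent\textbf{Case 2:} $|S_0|<|S|/8$. We use \textsc{Large}. Let $S'=S\setminus S_0$, let $F_\ell$ be the set of large hyperedges in $F$, and let $\Lambda$ be the cost of the large hyperedges outside $F$. As in \cite{CCZ}, we rewrite the degree condition as $c(\delta(v)\setminus F)\ge c(F\setminus\delta(v))$ and sum it, here over $v\in S'$. For these vertices the left side is at most $C/4+\Lambda$. Every small hyperedge misses at least $3|S|/8$ vertices of $S'$. Hence
\begin{equation}\label{eq:large}
|S|\Lambda\ \ge\ \frac{|S|C}{8}+\sum_{e\in F_\ell}c(e)\,|S'\setminus e| .
\end{equation}
If $\Lambda=0$, then $C=0$, so every $v\in S'$ has $u_v=0$ and $\delta(v)\subseteq F$. Since costs are positive, the degree condition would give $\delta(v)=F$. Thus $\Lambda>0$.

Generate the random order by giving each large hyperedge $e$ an independent exponential arrival time of rate $c(e)$. Let $\tau=1/(16\Lambda)$. With probability $1-\exp(-1/16)\ge1/17$, a large hyperedge outside $F$ arrives by time $\tau$. Count the vertices of $S'$ that are missed by some hyperedge of $F_\ell$ arriving by time $\tau$. By \eqref{eq:large}, this count has mean at most $|S|/16$. So it is at most $|S|/8$ with probability at least $1/2$, independently of the first event.

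Suppose that both events occur, and let $e_j$ be the first hyperedge outside $F$ in the order. Then
\[
|S\cap e_1\cap\dots\cap e_j|\ \ge\ |S\cap e_j|-|S_0|-|S|/8\ >\ |S|/4 .
\]
The returned set is therefore contained in $e_j$, which lies in $X$ or in its complement. It consists of more than $|S|/4\ge1$ vertices of $S$. This happens with probability at least $1/34$.
\end{proof}

\subsection{Enumerating the Cuts}

Algorithm \ref{alg:main} combines the criteria. It takes no budgets as input. In each round it guesses, only roughly, how many vertices have large degree in each criterion.

\begin{figure}[ht]
\centering\small
\fbox{\begin{minipage}{0.92\textwidth}
\textsc{Multicriteria-Cuts}$(G,c_1,\dots,c_t)$:
\begin{enumerate}
\item Set $H\gets G$ and $\mathcal R\gets\emptyset$.
\item Repeat at most $n$ times, as long as $N:=|V(H)|\ge8t$:
\begin{enumerate}
\item Add $\delta(v)$ to $\mathcal R$ for every $v\in V(H)$.
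\item Let $g=\lfloor N/(2t)\rfloor$. Choose $(a_1,\dots,a_t)$ uniformly among the nonnegative integer vectors with $g\sum_ia_i\le N$.
\item For $i=1,\dots,t$, let $S_i$ consist of the $a_ig$ vertices outside $S_1\cup\dots\cup S_{i-1}$ with the largest values of $c_i(\delta(v))$.
\item Independently for each $i$ with $a_i>0$, run \textsc{Small} or \textsc{Large} on $(H,c_i,S_i)$, each with probability $1/2$.
\item Contract all the returned sets in $H$.
\end{enumerate}
\item If $|V(H)|<8t$, add all cuts of $H$ to $\mathcal R$. Return $\mathcal R$.
\end{enumerate}
\end{minipage}}
\caption{Multicriteria cuts in arbitrary rank.}
\label{alg:main}
\end{figure}

\begin{theorem}\label{thm:success}
Algorithm \ref{alg:main} returns at most $n^2+2^{8t}$ cuts, and any fixed weakly pareto-optimal cut is among them with probability at least $n^{-O(t)}$. Its running time is $2^{O(t)}$ times a polynomial in the input size.
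\end{theorem}

\begin{proof}
The bounds on the output size and the running time are immediate. Fix a weakly pareto-optimal cut $F=\delta(X)$, and consider a round before which every contracted set lay in $X$ or in its complement. If $F=\delta(v)$ for a vertex $v$ of $H$, then $F$ is added to $\mathcal R$. Assume that this is not the case.

Call $v\in V(H)$ \emph{$i$-heavy} if $c_i(\delta(v))\ge c_i(F)$. Since $\delta(v)$ is a cut of $G$, every vertex is $i$-heavy for some $i$. Consider the vector defined successively by $a_i=\lfloor h_i/g\rfloor$, where $h_i$ is the number of $i$-heavy vertices outside $S_1\cup\dots\cup S_{i-1}$. For this vector, all vertices of $S_i$ are $i$-heavy, and fewer than $g$ of the $i$-heavy vertices lie outside $S_1\cup\dots\cup S_t$. Hence $\sum_i|S_i|\ge N-tg\ge N/2$. Since $g\ge4$, we have $N/g\le3t$. The algorithm thus chooses among at most $\binom{4t}{t}\le2^{4t}$ vectors.

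Condition on this choice. Lemma \ref{lem:step} applies to each nonempty $S_i$, and with probability at least $2000^{-t}$ its conclusion holds for all of them. In that event $F$ survives. The returned sets have size at least two and, since the $S_i$ are disjoint, they cover at least $N/288$ vertices. The contraction therefore removes at least $N/576$ vertices.

So, with conditional probability $2^{-O(t)}$, each round either outputs $F$, or preserves it and shrinks $H$ by a constant factor. After $O(\log n)$ such rounds, and never more than $n$, either $F$ has been output or it is a cut of a hypergraph with fewer than $8t$ vertices. In both cases $F$ is in the returned collection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arbitrary}]
Sum the probabilities in Theorem \ref{thm:success} over all weakly pareto-optimal cuts. The sum is at most $n^2+2^{8t}$, so there are $n^{O(t)}$ such cuts. By a union bound, $n^{O(t)}$ independent runs produce, with high probability, a list that contains all of them.

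It remains to discard unwanted cuts. A cut $F$ fails to be a multiobjective min-cut exactly when some cut $F'$ has $c_t(F')<c_t(F)$ and $c_i(F')\le c_i(F)$ for all $i<t$. Failure of pareto-optimality or of weak pareto-optimality is likewise witnessed by a single cut. In each case the witness can be replaced by a pareto-optimal cut that is no costlier in any criterion, and that cut is in the list. Pairwise comparisons within the list therefore identify all three families.
\end{proof}

\noindent\textbf{Remark.}
The same algorithm settles the remaining counting question in Table 1 of \cite{BCX}. Given one positive cost function $c$ and nonnegative vertex weights $w_1,\dots,w_t$, a cut $\delta(X)$ is a \emph{node-budgeted multiobjective min-cut} if, for some $b$, it is cheapest subject to $w_i(X)\le b_i$ for all $i$. Let weights add under contraction. Every vertex $v$ of $H$ either has $w_i(v)>b_i$ for some $i$, and then lies outside $X$, or has $c(\delta(v))\ge c(\delta(X))$. Run Algorithm \ref{alg:main} with $t+1$ sets. For $i\le t$, choose $S_i$ by largest weight $w_i$ and contract it outright; treat $S_{t+1}$ as before, using $c$. The proof of Theorem \ref{thm:success} applies with ``$i$-heavy'' meaning $w_i(v)>b_i$ for $i\le t$. It shows that there are $n^{O(t)}$ such cuts in arbitrary rank.

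\section{Conclusion and Open Problems}

For constant rank and $t\ge2$, the maximum number of multiobjective min-cuts is $n^t$ up to logarithmic factors, and in arbitrary rank it is polynomial for constant $t$. Three questions remain.
(1) We conjecture that the bound in constant rank is $O(n^t)$. The logarithms enter our proof only through Lemma \ref{lem:classes}(d).
(2) Is the exponent still $t$ in arbitrary rank? Our bound there is optimal only up to a large constant factor in the exponent.
(3) Theorem \ref{thm:constant} does not come with a matching algorithm. Can the pareto-optimal cuts of a graph be listed in time $n^{t+O(1)}$?

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem:MT}}\label{app:grid}

Fix $d$ and $s$; hidden constants here depend on $d$, $s$, and $p$. We use induction on $p$. A set with no $(1,s)$-grid takes fewer than $s$ values in each coordinate, so it has at most $s^d$ points.

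Let $p\ge1$, and let $f(N)$ be the maximum size of a set $\mathcal X\subseteq[N]^d$ with no $(p+1,s)$-grid. Put $q=2s^d$. Since $f$ is monotone, we may assume that $N$ is a power of $q$. Divide $[N]^d$ into blocks of side $q$. A grid of occupied blocks yields a grid in $\mathcal X$, by taking one point from each block. So at most $f(N/q)$ blocks are occupied.

Call a block \emph{wide} if its points of $\mathcal X$ take at least $s$ values in some coordinate. Every other block contains at most $s^d$ points of $\mathcal X$. Label each wide block with such a coordinate $k$ and a set $T$ of $s$ values that its points take in this coordinate. There are at most $d(N/q)\binom qs=O(N)$ labels.

The blocks with a given label $(k,T)$ contain no $(p,s)$-grid. Suppose that they did. They all have the same $k$th block coordinate, so $k$ is not among the $p$ coordinates of this grid. For $a\in[s]^p$ and $b\in[s]$, choose a point of $\mathcal X$ in the block indexed by $a$ whose $k$th coordinate is the $b$th smallest element of $T$. These points form a $(p+1,s)$-grid, a contradiction.

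By induction, each label is carried by $O(N^{p-1})$ blocks, and each block has at most $q^d$ points. Thus $f(N)\le s^df(N/q)+O(N^p)$. Since $s^d\le q^p/2$ and $f(1)=1$, it follows that $f(N)=O(N^p)$. \qed

\subsection{Zero Costs and the Proof of Corollary \ref{cor:opt}}\label{app:zero}

Let the costs be nonnegative, and put $c=\sum_ic_i$. Choose $M>0$ so that $M\,|c_i(F)-c_i(F')|>c(E)$ whenever two cuts have $c_i(F)\ne c_i(F')$. For integer costs, $M=c(E)+1$ suffices.

Suppose first that $c$ is positive, and define the positive costs $c'_i=Mc_i+c$. Let $F$ be pareto-optimal for the original costs. Any cut $F'$ either has the same cost vector as $F$, or has $c_i(F')>c_i(F)$ for some $i$. In both cases $c'_i(F')\ge c'_i(F)$ for some $i$. So $F$ is weakly pareto-optimal for the new costs.

Suppose next that $c_t$ is positive. Use $c'_i=Mc_i+c$ for $i<t$ and $c'_t=c_t$. If $F$ is a multiobjective min-cut, then every cut $F'$ has $c_i(F')>c_i(F)$ for some $i<t$, or has $c_t(F')\ge c_t(F)$. Again $F$ is weakly pareto-optimal for the new costs. This proves the two extensions stated in Section \ref{sec:intro}.

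For Corollary \ref{cor:opt}, delete the hyperedges with $c(e)=0$; no bipartition changes its cost vector. If the hypergraph is now disconnected, a cut of cost zero solves all three problems. Otherwise, apply Theorem \ref{thm:arbitrary} to the costs $Mc_i+c$, keeping with each cut the bipartition from which the algorithm obtained it. With high probability, the resulting list contains every cut that is pareto-optimal for the original costs. Each of the three problems, when feasible, has a pareto-optimal solution, so scanning the list solves it. \qed

\end{document}
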